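\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}

\title{\textbf{A Short Proof of the Minimum Degree Threshold for Monochromatic Components in 3-Coloured Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle
\begin{abstract}
\noindent
Guggiari and Scott, and independently Rahimi, showed that a $3$-edge-coloured graph on $n$ vertices with minimum degree at least $\frac56n$ has a monochromatic component on at least $\frac n2$ vertices. The proof of Guggiari and Scott solves about $2^{30}$ linear programs by computer. We give a one-page proof which uses nothing beyond K\H{o}nig's theorem and works under the sharp hypothesis $\delta(G)\geq\frac56n-1$.
\end{abstract}

\section{Introduction}
However the edges of a complete graph are coloured with two colours, one of the colours forms a connected spanning subgraph. This remark of Erd\H{o}s and Rado was generalised by Gy\'arf\'as.

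\begin{theorem}[Gy\'arf\'as \cite{G77}]
\label{thm:Kn}
If the edges of $K_n$ are coloured with $k\geq2$ colours, then some monochromatic component has at least $\frac n{k-1}$ vertices.
\end{theorem}

\noindent
Gy\'arf\'as and S\'ark\"ozy \cite{GS17} discovered that, when $k\geq3$, the same conclusion holds for all graphs of order $n$ and minimum degree at least $(1-\varepsilon_k)n$, for some $\varepsilon_k>0$. F\"uredi and Luo \cite{FL21} have shown that one may take $\varepsilon_k=\frac1{6(k-1)^3}$ for $k\geq4$.

For three colours, Gy\'arf\'as and S\'ark\"ozy proved that minimum degree $\frac9{10}n$ is enough and conjectured that $\frac79n$ is enough. DeBiasio, Krueger and S\'ark\"ozy \cite{DKS20} lowered the bound to $\frac78n$. The correct constant, $\frac56$, was found by Guggiari and Scott \cite{GuS21} and independently by Rahimi \cite{R20}. The main theorem of \cite{GuS21} assumes that $\delta(G)\geq\frac56n$. We will prove the following slightly stronger form, which is how DeBiasio and Krueger \cite{DK20} state the combined results of the two papers.

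\begin{theorem}[Guggiari and Scott \cite{GuS21}, Rahimi \cite{R20}]
\label{thm:upper}
Every $3$-edge-coloured graph $G$ on $n$ vertices with $\delta(G)\geq\frac56n-1$ has a monochromatic component on at least $\frac n2$ vertices.
\end{theorem}

\noindent
For completeness, we also verify the construction which shows that the degree condition cannot be weakened when $n$ is a large multiple of $6$. Hence the largest admissible value of $\varepsilon_3$ is $\frac16$.

\begin{theorem}[Guggiari and Scott \cite{GuS21}]
\label{thm:lower}
For each $n\geq23$, some graph on $n$ vertices with minimum degree $\left\lfloor\frac56n\right\rfloor-2$ has a $3$-edge-colouring in which all monochromatic components have fewer than $\frac n2$ vertices.
\end{theorem}

\noindent
Guggiari and Scott prove their upper bound by reducing to colourings with three or four components in each colour, and then solving a linear program for each way, up to certain symmetries, in which these components can intersect. Our proof needs no such reduction or enumeration. We consider the $2$-coloured bipartite graph between a largest monochromatic component $X$ and the remaining vertices. If $|X|<\frac n2$, then K\H{o}nig's theorem covers $X$ by two components of this graph. This one observation both forces $|X|>\frac n3$ and leads to a cover of all the vertices by three components, from which a large component is easily found.

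Several of the ingredients have appeared before. The passage to a bipartite graph goes back to Gy\'arf\'as and is also the route to the bound $\frac78n$ in \cite{DKS20}. Lemma \ref{lem:konig} is Gy\'arf\'as's well-known translation of K\H{o}nig's theorem \cite{G77}; translations of this kind were combined with common neighbourhood conditions by Buci\'c, Kor\'andi and Sudakov \cite{BKS21}. In Lemma \ref{lem:large}, the step from two components covering one class to three covering the graph appears, for balanced bipartite graphs, in work of Bispo, Kontogeorgiou, Lage, Mota and Skarmeta \cite[Proposition 3.4]{BKLMS26}, and the last step is a version of an argument in \cite[Section 2]{DKS20}. Our contribution is to put these ideas together so that they give the exact threshold. We prove everything we use except K\H{o}nig's theorem.

Theorem \ref{thm:upper} is proved in Section \ref{sec:upper} and Theorem \ref{thm:lower} in Section \ref{sec:lower}. In Section \ref{sec:conclusion}, we note that the proof also answers a question from \cite{DKS20} about bipartite graphs.

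\section{Proof of upper bound}
\label{sec:upper}
We identify a component with its vertex set and allow components with one vertex, so each vertex lies in exactly one component of each colour. K\H{o}nig's theorem \cite{K31} states that if a bipartite multigraph has no $k+1$ pairwise disjoint edges, then some set of at most $k$ vertices meets every edge.

\begin{lemma}
\label{lem:konig}
Let $W$ be a set of vertices in a graph whose edges are coloured red and blue. Suppose that, among any $k+1$ vertices of $W$, some two lie in a common monochromatic component. Then $W$ is covered by at most $k$ monochromatic components.
\end{lemma}
\begin{proof}
Form a bipartite multigraph whose vertices are the red components and the blue components, with one edge for each $w\in W$ joining the two components that contain $w$. It has no $k+1$ pairwise disjoint edges, so K\H{o}nig's theorem gives the cover.
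\end{proof}

\noindent
In the next two lemmas, $H$ is a bipartite graph on $n$ vertices with classes $X$ and $Y$, its edges are coloured red and blue, and each vertex has at most $m$ non-neighbours in the opposite class, where $0\leq m\leq\frac n6$. Thus any $k$ vertices of one class have a common neighbour in any set of more than $km$ vertices of the other.

\begin{lemma}
\label{lem:two}
If $|Y|>3m$, then $X$ is covered by at most two monochromatic components of $H$.
\end{lemma}
\begin{proof}
Any three vertices of $X$ have a common neighbour, and two of them are joined to it in the same colour. Apply Lemma \ref{lem:konig} with $k=2$.
\end{proof}

\begin{lemma}
\label{lem:large}
If $|Y|>3m$ and $|X|>2m$, then $H$ has a monochromatic component on at least $\frac n2$ vertices.
\end{lemma}
\begin{proof}
Suppose not. By Lemma \ref{lem:two}, there are monochromatic components $C$ and $D$, possibly equal, which cover $X$. Let $Z=Y\setminus(C\cup D)$. Any two vertices of $Z$ have a common neighbour in $X$, say in $C$. The two edges to this neighbour leave $C$, so they both have the colour opposite to that of $C$. By Lemma \ref{lem:konig} with $k=1$, one monochromatic component covers $Z$. If $C$ and $D$ have the same colour, then all these paths of length two have the other colour, so we may take the third component in the other colour. Hence, after exchanging the colours if necessary,
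\[
V(H)=R\cup R'\cup B,
\]
where $R$ and $R'$ are red components and $B$ is a blue component.

As $|R|+|R'|<n$, there is a vertex $v\notin R\cup R'$. The red component of $v$ avoids $R\cup R'$ and so lies inside $B$. Therefore $B$ contains $v$ and all of its neighbours, red or blue. Let $T$ be the class containing $v$ and let $S$ be the other class. Then $|S\setminus B|\leq m$. Since $|S|>2m$ and $|B|<\frac n2$, we have
\[
|S\cap B|>m\qquad\text{and}\qquad|T\setminus B|=n-|B|-|S\setminus B|>\frac n2-m\geq2m.
\]
So any two vertices of $S\cap B$ have a common neighbour in $T\setminus B$, and each vertex of $T\setminus B$ has a neighbour in $S\cap B$. All edges between these two sets leave $B$ and so are red. Thus one red component contains both sets. It has more than $m+(\frac n2-m)=\frac n2$ vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let the colours be red, blue and green. Let $X$ be a largest monochromatic component of $G$, say green, and suppose that $|X|<\frac n2$. Let $Y=V(G)\setminus X$ and let $H$ be the bipartite graph formed by the edges between $X$ and $Y$, all of which are red or blue. The degree condition allows us to take $m=\frac n6$, and then $|Y|>3m$.

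By Lemma \ref{lem:two}, some red or blue component $C$ of $G$ contains at least half of $X$. Choose $x\in C\cap X$ and let $C'$ be the component of $G$ containing $x$ in the remaining colour. Since $|C|,|C'|\leq|X|$, we have $|C\setminus X|\leq\frac12|X|$ and $|C'\setminus X|<|X|$. The vertex $x$ and all its neighbours lie in $X\cup C\cup C'$, so
\[
\frac56n\leq d_G(x)+1<|X|+\frac12|X|+|X|=\frac52|X|.
\]
Hence $|X|>\frac n3=2m$. Lemma \ref{lem:large} now gives a monochromatic component on at least $\frac n2$ vertices, contradicting the choice of $X$.
\end{proof}

\section{Proof of lower bound}
\label{sec:lower}
We use the six-class colouring of Guggiari and Scott \cite{GuS21}, with one choice of class sizes for all residues of $n$ modulo $6$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $b=\left\lceil\frac n6\right\rceil+1$. As $n\geq23$, we have $2b\leq\frac{n+11}3<\frac n2$. Take three classes $W_1,W_2,W_3$ of size $b$ and divide the remaining vertices as equally as possible into classes $U_1,U_2,U_3$. These are non-empty, and $|U_i|\leq b-2$ because $n\leq6(b-1)$. Join all pairs of vertices except those between $U_i$ and $W_i$ for $i=1,2,3$. The minimum degree is $n-1-b=\left\lfloor\frac56n\right\rfloor-2$.

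For $\{i,j,k\}=\{1,2,3\}$, give colour $i$ to the edges between $W_j$ and $W_k$ and to the edges between any two of $W_i$, $U_j$ and $U_k$. Edges within a class may have any colour. Each component of colour $i$ lies inside one of
\[
U_i,\qquad W_j\cup W_k,\qquad W_i\cup U_j\cup U_k.
\]
The first two sets have at most $2b<\frac n2$ vertices. The third has at most $b+(|U_i|+1)+(b-2)$ vertices, while its complement has $2b+|U_i|$. So it too has fewer than $\frac n2$ vertices.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
DeBiasio, Krueger and S\'ark\"ozy end \cite{DKS20} by asking how large $\alpha$ can be in the following statement: if a $2$-edge-coloured bipartite graph on $n$ vertices has classes with $|Y|\geq|X|>2\alpha n$, and each vertex has at most $\alpha n$ non-neighbours in the opposite class, then some monochromatic component has at least $\frac n2$ vertices. They proved it for $\alpha=\frac18$, and it is vacuous for $\alpha\geq\frac14$.

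Lemma \ref{lem:large} with $m=\alpha n$ proves the statement for every $\alpha<\frac16$. For $\frac16\leq\alpha<\frac14$, an example from \cite{DKS20} shows that it is false: colour a $6$-cycle alternately red and blue, and replace each vertex by an independent set of size $\frac n6$. All monochromatic components then have $\frac n3$ vertices. So the threshold in the bipartite problem is also $\frac16$.

For $k\geq4$ colours, Guggiari and Scott \cite{GuS21} conjecture that one may take $\varepsilon_k=\frac{k-2}{k(k-1)}$. Constructions in \cite{DK20,GuS21} show that this would be best possible when $k$ is a prime power. Our argument depends on having only two colours between $X$ and its complement, and we do not know how to extend it to this conjecture.

\subsection*{Note}
The text of \cite{R20} was not available to us. We have quoted its result from \cite{DK20,GuS21} and have not compared its argument with the one given here.

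\end{document}
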